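\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\eps}{\epsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cart}{\mathbin{\square}}
\newcommand{\st}{{*}}
\newcommand{\sm}{\setminus}

\title{The largest hole in Hamming graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a longest induced cycle in the Hamming graph $K_q^n$ has length $(1-o(1))\frac{n}{n-1}q^{n-1}$ whenever $q\ge 4$, $n\ge 2$ and $q^n\to\infty$. This solves the snake-in-the-box problem asymptotically over every alphabet with at least four letters.
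\end{abstract}

\section{Introduction}

The \emph{Hamming graph} $H_n=K_q^n$ has as its vertices the words of length $n$ over an alphabet of size $q$, two words being adjacent if they differ in exactly one coordinate. Our subject is the maximum length $S(q,n)$ of an induced cycle, or \emph{hole}, in this graph.

For $q=2$, determining $S(q,n)$ is the snake-in-the-box problem, which Kautz~\cite{Kautz} raised in 1958 in connection with error-checking codes. Evdokimov~\cite{Evd} and later Wojciechowski~\cite{W89} showed that a hole can occupy a constant fraction of the hypercube. Abbott and Katchalski~\cite{AK91b} obtained the fraction $77/256$, and Taylor~\cite{Taylor} has recently reached $17/48$. For upper bounds, see~\cite{BHS,Snevily,Zemor}.

The problem for general $q$ goes back to a 1977 paper of Abbott and Dierker~\cite{AD}, and was pursued by Abbott and Katchalski~\cite{AK88,AK91a}. There is a classical upper bound. A \emph{line} is a set of $q$ words which agree outside one coordinate, its \emph{direction}. A hole $C$ of length at least four has at most two vertices on each line, so it meets exactly $n|C|-|C|$ of the $nq^{n-1}$ lines. Hence, for $n\ge2$,
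\begin{equation}\label{eq:upper}
S(q,n)\le \frac{n}{n-1}\,q^{n-1}.
\end{equation}
For large $n$, this is close to $q^{n-1}$, the independence number of $H_n$.

It took a long time to match even the order of magnitude of~\eqref{eq:upper}. Wojciechowski~\cite{W98} proved a product inequality conjectured by Abbott and Katchalski, and deduced that $S(q,n)\ge \lambda q^{n-1}$, where $\lambda>0$ depends only on the least prime factor of~$q$. In 2005 he showed that $\lambda$ can be taken to be an absolute constant~\cite{W05}. To our knowledge, the remaining constant factor has not been determined for any fixed~$q$.

\subsection{Long holes}

We show that~\eqref{eq:upper} is asymptotically tight as soon as $q\ge4$, however $q$ and $n$ are related.

\begin{theorem}\label{thm:main}
For every $\eps>0$ there is $N_0$ such that all $q\ge4$ and $n\ge2$ with $q^n\ge N_0$ satisfy
\[(1-\eps)\frac{n}{n-1}\,q^{n-1}\le S(q,n)\le \frac{n}{n-1}\,q^{n-1}.\]
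\end{theorem}

The count behind~\eqref{eq:upper} also applies to induced paths, so their maximum order has the same asymptotics. Theorem~\ref{thm:main} is immediate from~\eqref{eq:upper} and the next two statements: the first deals with all large $n$, and the second with the finitely many remaining values of~$n$.

\begin{theorem}\label{thm:dim}
There are absolute constants $c>0$ and $n_0$ such that $S(q,n)\ge(1-e^{-cn})q^{n-1}$ for all $q\ge4$ and $n\ge n_0$.
\end{theorem}

\begin{theorem}\label{thm:alph}
For fixed $n\ge2$ and $q\to\infty$, we have $S(q,n)\ge(1-o(1))\frac{n}{n-1}q^{n-1}$.
\end{theorem}

Theorem~\ref{thm:dim} is the main contribution. Theorem~\ref{thm:alph} is easier, and for $n=2$ it is elementary. It is a partite analogue of known results on induced paths in Johnson graphs; see Bohman and Newman~\cite{BN} and, for the exact answer there, Glock, Parczyk, Rathke and Szab\'o~\cite{GPRS}.

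The plan of both proofs comes from the work of Dragani\'c, Glock and Krivelevich~\cite{DGK}, who showed that the largest hole in a sparse random graph is asymptotically as large as the largest independent set. Their idea is to separate size from connectivity. One first finds an induced linear forest of the right order, along with a small \emph{reservoir} which sends no edges to it. One then gives up a short piece at the ends of each path and joins the paths through the reservoir. In~\cite{DGK}, the forest comes from the second moment method, and the edges into the reservoir are added afterwards by sprinkling. In the fixed graph $H_n$ we need substitutes for both steps.

For large $q$, we obtain the reservoir by setting aside a few symbols, and the forest by packing short paths with Pippenger's theorem. (Packings of short pieces were used for related problems in~\cite{DLR}.) For fixed $q$ this fails, because setting aside even one symbol leaves an exponentially small part of the graph. In that case we construct the forest and the reservoir explicitly.

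\subsection{Induced forests with a reservoir}

The following lemma is the first step towards Theorem~\ref{thm:dim}. It provides a forest whose paths run between two reservoirs and touch each of them only in a thin slice.

\begin{lemma}\label{lem:forest}
There are absolute constants $c>0$ and $n_0$ such that for all $q\ge4$ and $n\ge n_0$ one can find
\begin{itemize}
\item an integer $m$ with $0.98n\le m<n$,
\item connected induced subgraphs $G_1,G_2$ of $H_{n-m}$, and sets $\Sigma_1,\Sigma_2$ of at most two symbols each,
\item an induced linear forest $F$ in $H_n=H_{n-m}\cart H_m$,
\end{itemize}
for which the following hold, where $R_i=V(G_i\cart H_m)$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|F|\ge(1-e^{-cn})q^{n-1}$, and the number of components of $F$ is even and at most $q^{n-m}2^{0.92m}$.
\item $R_1$ and $R_2$ are disjoint, and no edge joins them.
\item Every component of $F$ has one end in $V(G_1)\times\Sigma_1^m$, one end in $V(G_2)\times\Sigma_2^m$, and no other vertex in $R_1\cup R_2$.
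\item Every vertex of $R_i$ with a neighbour in $V(F)\sm R_i$ lies in $V(G_i)\times\Sigma_i^m$.
\end{enumerate}
\end{lemma}

To build $F$, we slice $H_n$ into layers, run through the layers along Gray codes, and place a small forest in each layer so that neighbouring layers overlap only at the intended junctions. This framework is familiar from the binary problem, see~\cite{Evd,Taylor}, where a constant fraction of each layer is lost. The new point is that for $q\ge4$ almost nothing need be lost. We construct layers of essentially full density in which the ends of the paths have two admissible positions (Section~\ref{sec:layers}), and Gray codes in which one bit per kind of end suffices to select the junctions (Section~\ref{sec:tracks}). Each bit is read off from the first coordinate which avoids certain symbols. A similar device appears in Tandya's construction~\cite{Tandya} of large induced subgraphs of $H_n$ with maximum degree one.

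The reservoirs arise as follows. In each of two disjoint blocks of coordinates, the bulk of the forest avoids a few words. A vertex which uses an avoided word in both blocks is then at distance at least two from the bulk. The Gray codes are designed so that every path ends next to such a vertex.

\subsection{Notation}

The alphabet is $\Z_q$. We write $|G|$ for the order of a graph $G$ and $\cart$ for the Cartesian product, and we often identify a vertex set with the subgraph it induces. A \emph{linear forest} is a disjoint union of paths. For a word $y$, we let $s(y)\in\Z_q$ be the sum of its coordinates. In Sections~\ref{sec:tracks}--\ref{sec:connect} we assume that $q\ge4$, and the index $i$ ranges over $\{1,2\}$.

\section{Tracks}\label{sec:tracks}

This section provides the Gray codes. A \emph{board} is a finite set carrying two loopless digraphs, whose arcs are called $1$-arcs and $2$-arcs and are written $y\to_i y'$. In a product of boards, an $i$-arc changes one component along an $i$-arc and fixes the others. We make $\Z_q$, and hence $\Z_q^m$, into a board by setting $a\to_i\sigma_i(a)$, where
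\begin{itemize}
\item for even $q$, $\sigma_1=(0\;1)(2\;3)\cdots(q-2\;\,q-1)$ and $\sigma_2=(1\;2)(3\;4)\cdots(q-1\;\,0)$;
\item for odd $q$, $\sigma_i(a)=a+h_i$, with $(h_1,h_2)=(1,2)$ if $q=5$ and $(h_1,h_2)=(1,1)$ if $q\ge7$.
\end{itemize}

Let $W$ be a subset of a board and let $f_1,f_2\colon W\to\{0,\st,1\}$, where $0<\st<1$. An \emph{$i$-descent} is an arc $y\to_i y'$ inside $W$ with $f_i(y)>f_i(y')$. We call $\cS=(W,f_1,f_2)$ a \emph{scheme} if it has the following two properties.
\begin{enumerate}[label=(S\arabic*)]
\item Each $y\in W$ lies in exactly one $i$-descent if $f_i(y)\ne\st$, and in none if $f_i(y)=\st$.
\item In the undirected multigraph on $W$ formed by all $1$-descents and all $2$-descents, each component is a path of odd order.
\end{enumerate}
By (S1), the $i$-descents go from value $1$ to value $0$, and form a matching which misses exactly the set $E_i(\cS)=f_i^{-1}(\st)$. The paths in (S2) are the \emph{tracks} of $\cS$. A track $P$ alternates between the two matchings, so it has one end $e_1(P)\in E_1(\cS)$ and one end $e_2(P)\in E_2(\cS)$. These coincide if $P$ is \emph{trivial}, that is, a single vertex. Deleting whole tracks from a scheme leaves a scheme.

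Our goal is an almost spanning scheme in which unused words sit next to all the ends.

\begin{lemma}\label{lem:exits}
For every $r\ge2$ there is a scheme $\cW$ on a set $W\subseteq\Z_q\times\Z_q^r$ with $|W|\ge(1-2(3/5)^r)q^{r+1}$ and the following property. For each $i$ there are disjoint sets $A_i,B_i\subseteq\Z_q$ of equal size and a connected set $D_i\subseteq V(H_r)$ such that $E_i(\cW)=A_i\times D_i$, and the three sets $W$, $B_1\times D_1$ and $B_2\times D_2$ are pairwise disjoint.
\end{lemma}

We prepare for the proof with a product construction, which is the usual reflection of Gray codes. For $a,b\in\{0,\st,1\}$, put $a\triangleright b=a$ if $a\neq\st$, and $a\triangleright b=b$ if $a=\st$.

\begin{prop}\label{prop:product}
Let $\cS=(W,f_1,f_2)$ and $\cS'=(W',f'_1,f'_2)$ be schemes. The functions $(y,z)\mapsto f_i(y)\triangleright f'_i(z)$ define a scheme $\cS\times\cS'$ on $W\times W'$. Its tracks are the sets $P\times Q$, where $P$ and $Q$ are tracks of $\cS$ and $\cS'$, and $e_i(P\times Q)=(e_i(P),e_i(Q))$. The track $P\times Q$ is obtained from the paths $P\times\{z\}$, $z\in Q$, by joining $(e_i(P),z)$ to $(e_i(P),z')$ for each $i$-descent $zz'$ of~$Q$.
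\end{prop}

\begin{proof}
For fixed $b$, the map $a\mapsto a\triangleright b$ is nondecreasing and fixes $0$ and $1$. Hence $(y,z)\to_i(y',z)$ is a descent if and only if $y\to_i y'$ is one. Also, $(y,z)\to_i(y,z')$ is a descent if and only if $f_i(y)=\st$ and $z\to_i z'$ is a descent. This gives (S1) and the description of the tracks, which have odd order $|P||Q|$.
\end{proof}

The next table defines two schemes $\cB$ and $\cC$ on $\Z_q$. It shows $f_i$ as the string $f_i(0)\cdots f_i(q-1)$, and lists each track from $e_1$ to $e_2$.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|l|l|l}
 & & f_1 & f_2 & \text{tracks}\\ \hline
q\text{ even} & \cB=\cC & (10)^{q/2-1}\st\st & \st(10)^{q/2-1}\st & (q-2,\dots,0),\ (q-1)\\ \hline
q=5 & \cB & \st1010 & 0\st110 & (0,3,4,2,1)\\
 & \cC & \st\st\st10 & 0\st\st1\st & I=(0,3,4),\ J=(1),\ K=(2)\\ \hline
q\ge7\text{ odd} & \cB & (10)^{(q-1)/2}\st & \st(10)^{(q-1)/2} & (q-1,\dots,0)\\
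 & \cC & \st\st(10)^{(q-3)/2}\st & \st(10)^{(q-3)/2}\st\st & I=(q-1),\ J=(0),\\
 & & & & K=(1,\dots,q-2)
\end{array}
\]
In all cases $|E_i(\cB)|\le2$ and $|E_i(\cC)|\le3q/5$. Moreover, $\cC$ has exactly one nontrivial track and at least one trivial track.

To \emph{shorten} a track $P$ at $e_i(P)$ means to delete its first two vertices from that end and to reset $f_i$ to $\st$ on the third. The two deleted vertices formed a $(3-i)$-descent, and the second and third formed an $i$-descent. So if we shorten some tracks of order at least five at both ends, the result is a scheme provided that no word whose value $f_i$ was reset now lies in an $i$-descent.

\begin{proof}[Proof of Lemma~\ref{lem:exits}]
Suppose first that $q$ is even. The only trivial track of $\cB^r$ is the word $o=(q-1,\dots,q-1)$. Deleting it leaves a scheme $\cS$ with end sets
\[D_1=\{q-2,q-1\}^r\sm\{o\},\qquad D_2=\{0,q-1\}^r\sm\{o\}.\]
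These sets are disjoint and connected. In $\cB\times\cS$, shorten every track of the form $\{0,\dots,q-2\}\times P$ at both ends. This deletes $B_1\times D_1$ and $B_2\times D_2$, where $B_1=\{q-3,q-2\}$ and $B_2=\{0,1\}$. It resets $f_1$ on $\{q-4\}\times D_1$ and $f_2$ on $\{2\}\times D_2$.

A $1$-arc at $(q-4,a)$, where $a\in D_1$, joins it to $(q-3,a)$ or to some $(q-4,a')$ with $a'\in D_1\cup\{o\}$. Each of these words is absent or has $f_1=\st$. Likewise, a $2$-arc at $(2,b)$, where $b\in D_2$, joins it to $(1,b)$ or to some $(2,b')$ with $b'\in D_2\cup\{o\}$, and each of these is absent or has $f_2=\st$. So we have a scheme, with $A_1=\{q-4,q-1\}$ and $A_2=\{2,q-1\}$. It misses $q+4(2^r-1)\le q2^r\le2^{-r}q^{r+1}$ words.

Now let $q$ be odd. We join the tracks of $\cC^{r+1}$ by means of a second scheme. Make $T=\{I,J,K\}$ into a board with the arcs
\[I\to_1J\to_1K,\qquad K\to_2I\to_2J.\]
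Let $\pi\colon\Z_q^{r+1}\to T^{r+1}$ replace each symbol by the track of $\cC$ containing it. The fibres of $\pi$ are the tracks of $\cC^{r+1}$. By the table, $\pi$ restricts to a bijection from $E_i(\cC^{r+1})$ to $T^{r+1}$ which is an isomorphism for the $i$-arcs.

On $T$ there is a scheme with the single track $(I,K,J)$: its two functions take the values $\st,1,0$ and $0,\st,1$ on $I,J,K$. Its $(r+1)$-th power has the single track
\[(I,I^r),\ (K,I^r),\ (J,I^r),\ \dots,\ (I,J^r),\ (K,J^r),\ (J,J^r),\]
where $I^r$ and $J^r$ are constant words. Shorten this track at both ends. Every remaining $1$-arc at $(J,I^r)$ points away from it, to a word which starts with $J$ and so has value~$1$. Every remaining $2$-arc at $(I,J^r)$ points towards it, from a word which starts with $I$ and so has value~$0$. We therefore obtain a scheme $(U,g_1,g_2)$ with one track.

Let $f_1,f_2$ be the functions of $\cC^{r+1}$. On $W=\pi^{-1}(U)$, consider the functions $y\mapsto f_i(y)\triangleright g_i(\pi(y))$, and let $y\to_i y'$ be an arc in~$W$. If it is a descent of $f_i$, it remains one. If $f_i(y)=f_i(y')=\st$, it becomes a descent exactly when $\pi(y)\to_i\pi(y')$ is a descent of $g_i$. In all other cases $f_i(y)=0$ or $f_i(y')=1$, so it is not a descent. Thus we get a scheme $\cW$ whose single track runs through the fibres in the order given by~$U$. Its ends are $(e_1(J),e_1(I)^r)$ and $(e_2(I),e_2(J)^r)$. We can therefore take
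\begin{align*}
A_1&=\{e_1(J)\}, & B_1&=\{e_1(I)\}, & D_1&=\{e_1(I)\}^r,\\
A_2&=\{e_2(I)\}, & B_2&=\{e_2(J)\}, & D_2&=\{e_2(J)\}^r,
\end{align*}
as $B_1\times D_1$ and $B_2\times D_2$ lie over the deleted words $(I,I^r)$ and $(J,J^r)$. Finally, the last $r$ symbols of a word outside $W$ lie all in $I$ or all in $J$, and $|I|,|J|\le3q/5$. This gives the bound on~$|W|$.
\end{proof}

\section{Layers}\label{sec:layers}

We now turn tracks into induced paths and prove Lemma~\ref{lem:forest}. Suppose that for each word $y$ in some set we place a set $F_y\subseteq V(H_k)$ in the \emph{layer} $V(H_k)\times\{y\}$. The edges between different layers are then the pairs $(x,y)(x,y')$ with $y,y'$ adjacent and $x\in F_y\cap F_{y'}$. The following lemma lets us create such edges along the descents of a scheme and nowhere else.

\begin{lemma}\label{lem:layers}
For every $r\ge1$ there is $k\le r+2$ such that to each word $y$ and each $\beta\in\{0,1\}^2$ one can assign an induced linear forest $F(y,\beta)$ in $H_k$ with the following properties.
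\begin{enumerate}[label=\textup{(\alph*)}]
\item $|F(y,\beta)|\ge(1-q^{-r})q^{k-1}$.
\item Each component has two distinct ends, labelled as its \emph{$1$-port} and its \emph{$2$-port}.
\item Let $y,y'$ be adjacent and $\beta,\beta'\in\{0,1\}^2$. Call $i$ \emph{active} if $y\to_i y'$ and $\beta_i>\beta'_i$, or if $y'\to_i y$ and $\beta'_i>\beta_i$. Then $F(y,\beta)$ and $F(y',\beta')$ have the same set of $i$-ports for each active $i$, and they have no other vertices in common.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Even $q$.} Let $\Gamma=\Z_{q/2}\times\Z_2$. As $\sigma_i$ is an involution without fixed points, there is a bijection $\phi_i\colon\Z_q\to\Gamma$ with $\phi_i(\sigma_i(a))=\phi_i(a)+(0,1)$. Put
\[c_i(y,\beta)=(0,\beta_i)+\sum_j\phi_i(y_j).\]
For adjacent $y,y'$, we have $c_i(y,\beta)=c_i(y',\beta')$ if and only if $i$ is active.

Take $k=2$ and identify $V(H_2)$ with $\Gamma^2$. The vertex $((a,u),(b,v))$ has \emph{colour} $(a+b,u)\in\Gamma$. It has \emph{type} $1$ if $u=v$, and type $2$ otherwise. The $i$-ports of $F(y,\beta)$ are the $q/2$ vertices of type $i$ and colour $c_i(y,\beta)$, and $F(y,\beta)$ has no other vertices. This gives (a) and (c). For (b), note that the $i$-ports form an independent set on which $(u,v)$ is constant, and on which each of $a$ and $b$ takes every value once. The pairs $(u,v)$ of the two types agree in exactly one position. If they agree in $u$, a $1$-port and a $2$-port are adjacent exactly when they have the same $a$. If they agree in $v$, the same holds with $b$. So $F(y,\beta)$ is an induced perfect matching between its $1$-ports and its $2$-ports.

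\medskip
\emph{Odd $q$.} Let $d\in\Z_q^k$ have order $q$, let $X\subseteq\Z_q^k$ contain at most one point of each coset of $\langle d\rangle$, and let $X_1,X_2$ be disjoint subsets of $X$. Obtain $X(\beta)$ from $X$ by replacing each $X_i$ with $X_i+\beta_ih_id$, and call the points of the latter set $i$-ports. We say that $X$ is a \emph{template} if, for each of the four values of $\beta$, the set $X(\beta)$ induces a linear forest in which every component runs from a $1$-port to a $2$-port and contains no other port. Given a template, put
\[F(y,\beta)=X(\beta)+s(y)d.\]
Then (b) holds. To see (c), we compare the two forests one coset at a time. Note that $s(y)\ne s(y')$ for adjacent $y,y'$. So they share no point in the coset of any $x\in X\sm(X_1\cup X_2)$. In the coset of $x\in X_i$ they share a point if and only if
\begin{equation}\label{eq:share}
s(y)+\beta_ih_i=s(y')+\beta'_ih_i,
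\end{equation}
which says precisely that $i$ is active. It remains to find templates with $|X|\ge(1-q^{-r})q^{k-1}$. In the two small cases we write $ab$ for the pair $(a,b)$.

\medskip
\emph{The case $q=5$.} Take $k=2$, $d=(1,1)$, $X_1=\{01,43\}$, $X_2=\{20,13\}$ and $X=\{00\}\cup X_1\cup X_2$. The five differences $b-a$ are distinct. Recalling that $h_2=2$, the four sets $X(\beta)$ induce the following paths.
\begin{center}
\begin{tabular}{c|c|c|c}
$\beta=(0,0)$ & $\beta=(1,0)$ & $\beta=(0,1)$ & $\beta=(1,1)$\\ \hline
01--00--20 & 04--00--20 & 01--00--30 & 04--00--30\\
43--13 & 12--13 & 43--42 & 12--42
\end{tabular}
\end{center}

\emph{The case $q=7$.} Take $k=3$ and $d=(1,1,0)$. Let $X$ consist of the $49$ points $(a,b,j)$ for which $ab$ appears in row $j$ of the following table.
\begin{center}
\begin{tabular}{c|lll}
0 & \textbf{00}--01 & 35--36 & 52--42--43\\
1 & \textbf{26}--36 & 01--02 & 43--44--64\\
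2 & 35--33 & 52--51--21 & 64--60\\
3 & 02--12--14 & 33--63 & 21--20\\
4 & 63--60 & 14--24--22--32--31 & \\
5 & 31--61--62 & 15--55--56--06 & \\
6 & 62--66--06 & 20--23--13--15 &
\end{tabular}
\end{center}
Let $X_1=\{(0,0,0)\}$ and $X_2=\{(2,6,1)\}$ be given by the bold entries. Adding $d$ turns these entries into $11$ and $30$, which occur nowhere in the table. In each row the seven differences $b-a$ are distinct, so $X$ meets each coset once. Each row induces exactly the paths shown, whether or not its bold entry is moved. The bold entries and the inner vertices of the paths occur once in the table, and all other entries occur twice. Starting from the $1$-port and changing rows at
\[01,\ 02,\ 14,\ 31,\ 62,\ 06,\ 15,\ 20,\ 21,\ 52,\ 43,\ 64,\ 60,\ 63,\ 33,\ 35,\ 36,\]
we traverse all eighteen paths and finish at the $2$-port. So every $X(\beta)$ is a single induced path.

\medskip
\emph{The case $q\ge9$.} We first construct a set with three kinds of ports. Let $d=(1,-1)$, and consider the induced cycle
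\[(0,0),\ (3,0),\ (3,3),\ (6,3),\ (6,6),\ (9,6),\ (9,8),\ (11,8),\ (11,10),\ \dots,\ (q,q-3)\]
in $H_2$. From $(9,6)$ onwards the two coordinates take turns to increase by $2$, and for $q=9$ the list stops at $(9,6)$. Put $p_1=(0,0)$, $p_2=(3,3)$ and $p_3=(6,6)$. For $\gamma\in\{0,1\}^3$, obtain $Y(\gamma)$ from the cycle by replacing each $p_j$ with the two \emph{$j$-ports}
\[p_j+(0,1)+\gamma_jd\qquad\text{and}\qquad p_j+(-1,0)+\gamma_jd.\]
The coordinate sums of the points of $Y(\gamma)$ are $-1,1,3,\dots,2q-3$, so $Y(\gamma)$ meets each coset of $\langle d\rangle$ exactly once.

For either value of $\gamma_j$, there is one $j$-port on each of the two lines through $p_j$. The other line through a port contains no further point of $Y(\gamma)$, since the symbols $-1,1,2,4,5,7$ are distinct and do not occur on the cycle. Thus $Y(\gamma)$ induces three paths, joining ports of kinds $1$ and $2$, of kinds $2$ and $3$, and of kinds $3$ and $1$. Furthermore, changing $\gamma_j$ moves each $j$-port from one line through $p_j$ to the other. Hence
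\begin{equation}\label{eq:swap}
\parbox{0.82\textwidth}{the $3$-port in a given coset of $\langle d\rangle$ is joined to the $1$-port of its path for one value of $\gamma_3$, and to the $2$-port of its path for the other value.}
\end{equation}

We use $r$ further coordinates to pair up the $3$-ports. Let $f$ be the first function of the scheme $\cB^r$. It takes the value $\st$ on just one word $w^*$. Put $k=r+2$ and
\[X(\beta)=\bigcup_{w\in\Z_q^r\sm\{w^*\}}\bigl(Y(\beta_1,\beta_2,f(w))+s(w)d\bigr)\times\{w\}.\]
These sets have the form described above for the vector $(d,0,\dots,0)$, and they have $q(q^r-1)=(1-q^{-r})q^{k-1}$ points. By the computation in~\eqref{eq:share}, the only edges between the parts indexed by $w$ and $w'$ join corresponding $3$-ports, and they are present exactly when $ww'$ is a $1$-descent. These descents form a perfect matching of $\Z_q^r\sm\{w^*\}$, and $f(w)\ne f(w')$ on each of them. So by~\eqref{eq:swap}, each such edge joins a path from a $1$-port to a path from a $2$-port. Hence we have a template.
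\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:forest}]
Let $n$ be large, $r=\lfloor n/200\rfloor$ and $\rho=(3/5)^r$. Take $k$ from Lemma~\ref{lem:layers} and put $m=n-k-2r-1\ge0.98n$. We write the vertices of $H_n$ as
\[(x,y,z,t)\in\Z_q^k\times\Z_q^{r+1}\times\Z_q^m\times\Z_q^r,\]
where $z$ corresponds to the factor $H_m$ in the statement. We use one scheme for each of $y$, $z$ and $t$.

For $y$, take the scheme $\cW$ from Lemma~\ref{lem:exits}, with its sets $W,A_i,B_i,D_i$.

For $z$, take $\cB'=\cB^m$ if $q$ is odd; this has one track. If $q$ is even, a track of $\cB^m$ is determined by the set of coordinates equal to $q-1$, and we let $\cB'$ consist of the tracks for which this set has size at most $m/3$. In both cases $\cB'$ has at most $\sum_{j\le m/3}\binom mj\le2^{0.92m}$ tracks. By Hoeffding's inequality it contains at least $(1-e^{-m/72})q^m$ words. Also, $E_i(\cB')\subseteq\Sigma_i^m$ for $\Sigma_i=E_i(\cB)$.

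For $t$, let $\cC'$ consist of the nontrivial tracks of $\cC^r$. There are at least $2^r-1$ of them, and together they have at least $(1-2\rho)q^r$ inner vertices. The sets $E_1(\cC')$ and $E_2(\cC')$ are disjoint. If $L$ is the nontrivial track of $\cC$, then $E_i(\cC')$ consists of the words in $E_i(\cC)^r$ which contain the symbol $e_i(L)$. This set is connected, as its words can be changed into the constant word $e_i(L)^r$ one coordinate at a time.

Let $f_1,f_2$ be the functions of $(\cW\times\cB')\times\cC'$, with every $\st$ replaced by $0$. By (S1), this replacement does not change the descents. In the layer of each word $w=(y,z,t)$ of this scheme, place the forest $F(w,(f_1(w),f_2(w)))$. By Lemma~\ref{lem:layers}, the edges between layers are perfect matchings between the $i$-ports of two layers which form an $i$-descent. So we obtain an induced linear forest. Each of its components follows one track, and uses one path from every layer of that track. There are between $1$ and $q^k$ components for each track, so their total number lies between $2^r-1$ and $q^{n-m}2^{0.92m}$.

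Next we trim the components. A track has the form $P\times Q$, with $P$ a track of $\cW\times\cB'$ and $Q$ a track of $\cC'$. The edge of $Q$ at $e_{3-i}(Q)$ is an $i$-descent. By Proposition~\ref{prop:product}, the end segment $P\times\{e_{3-i}(Q)\}$ is therefore attached to the rest of the track at the word $(e_i(P),e_{3-i}(Q))$. From each component over this track, delete all vertices over this segment except the one adjacent to the rest of the component. Call that vertex an \emph{$i$-terminal}. Doing this for $i=1,2$ and all tracks leaves an induced linear forest $F_0$ with the following properties.
\begin{itemize}
\item Every vertex of $F_0$ has $y\in W$.
\item Each path runs from a $1$-terminal to a $2$-terminal and has at least three vertices. In particular, the terminals form an independent set.
\item An $i$-terminal has $y\in A_i\times D_i$, $z\in\Sigma_i^m$ and $t\in E_{3-i}(\cC')$. No other vertex of $F_0$ has $t\in E_{3-i}(\cC')$.
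\end{itemize}

Let $G_i$ be induced by all $(x,y,t)$ with $y\in B_i\times D_i$ and $t\in E_{3-i}(\cC')$. It is a product of connected graphs, hence connected. A vertex of $R_1$ and a vertex of $R_2$ differ in both $y$ and $t$, which gives~(ii). A vertex of $R_i$ differs from every vertex of $F_0$ in $y$, and also in $t$ unless the latter is an $i$-terminal. It differs from each $i$-terminal in the first coordinate $y_1$ of $y$, because $A_i\cap B_i=\emptyset$. Hence $R_i$ is disjoint from $F_0$, and
\begin{equation}\label{eq:contact}
\text{every edge between $R_i$ and $F_0$ ends in an $i$-terminal and changes only $y_1$.}
\end{equation}

Choose a permutation of $\Z_q$ which maps $A_i$ onto $B_i$. For an $i$-terminal $v$, obtain $v^+\in R_i$ by applying this permutation to $y_1$. The map $v\mapsto v^+$ is the restriction of an automorphism of $H_n$, so the vertices $v^+$ in $R_i$ are distinct and independent. No line contains two terminals, so by~\eqref{eq:contact} the only neighbour of $v^+$ in $F_0$ is $v$. Adding all the vertices $v^+$ to $F_0$ thus gives an induced linear forest which satisfies~(iii), and also~(iv) by~(ii) and~\eqref{eq:contact}.

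If the number of components is odd, delete a shortest one. Call the result $F$. Every layer whose $t$ is an inner vertex of a track of $\cC'$ was left intact by the trimming, so
\[|F|\ge\Bigl(1-\frac1{2^r-1}\Bigr)(1-q^{-r})(1-2\rho)^2(1-e^{-m/72})\,q^{n-1}\ge(1-e^{-cn})q^{n-1}\]
for an absolute constant $c>0$. This proves~(i).
\end{proof}

\section{Connecting}\label{sec:connect}

To deduce Theorem~\ref{thm:dim}, we join the paths of $F$ inside the two reservoirs. There may be exponentially many paths. However, the ends in each reservoir use only two symbols in the last $m$ coordinates, and the other symbols give every end a private way out.

\begin{lemma}\label{lem:link}
Let $G$ be a connected graph, $m\ge2$, $\ell=\lfloor m/2\rfloor$ and $p=\lfloor q/2\rfloor$. Let $\Sigma$ be a set of at most two symbols, and let $T\subseteq V(G)\times\Sigma^m$ be an independent set of $G\cart H_m$ which is partitioned into
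\[N\le\binom m\ell\frac{(p-1)^\ell}{(mp)^2}\]
pairs. Then $G\cart H_m$ contains an induced linear forest which has one component joining each pair and meets $V(G)\times\Sigma^m$ exactly in $T$.
\end{lemma}

\begin{proof}
We may assume that $|\Sigma|=2$. We use only $2p$ symbols, which we identify with $\{0,1\}\times\{0,\dots,p-1\}$ so that $\Sigma=\{0,1\}\times\{0\}$. A vertex is then a pair $(g,w)$, where $g$ is a vertex of the connected graph $G'=G\cart K_2^m$ and $w$ is a vertex of $K_p^m$. All edges of $G'\cart K_p^m$ are present, and along any edge each of $g$ and $w$ moves by distance at most one. The set $V(G)\times\Sigma^m$ is given by $w=0$, and $T=T'\times\{0\}$ for an independent set $T'$ of $G'$.

There are $\binom m\ell(p-1)^\ell$ words $w$ with exactly $\ell$ nonzero coordinates, and a ball of radius two in $K_p^m$ has at most $(mp)^2$ elements. So we can greedily choose such words $w_1,\dots,w_N$ at pairwise distance at least three. Let $Q_j$ be a shortest path from $0$ to $w_j$. For $j'\ne j$, every word of $Q_j$ has distance at least two from $w_{j'}$. For the last two words of $Q_j$ this follows from the triangle inequality, and the others have at most $\ell-2$ nonzero coordinates.

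If the $j$-th pair is $\{g,g'\}\times\{0\}$, put
\[C_j=\bigl(\{g,g'\}\times V(Q_j)\bigr)\cup\bigl(V(G')\times\{w_j\}\bigr).\]
This set is connected, and the pair is all that it contains with $w=0$. For $j\ne j'$, a vertex of $C_j$ and a vertex of $C_{j'}$ are at distance at least two either in $G'$ or in $K_p^m$, so they are distinct and nonadjacent. A shortest path joining the pair inside each $C_j$ gives the required forest.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Apply Lemma~\ref{lem:forest}, and let $P_1,\dots,P_{2N}$ be the components of $F$. For $1\le j\le N$, pair the ends of $P_{2j-1}$ and $P_{2j}$ in $R_1$, and the ends of $P_{2j}$ and $P_{2j+1}$ in $R_2$, where $P_{2N+1}=P_1$. The ends in $R_i$ belong to different components, so they are independent.

Let $p$ and $\ell$ be as in Lemma~\ref{lem:link}. As $q\ge4$, we have $q\le5(p-1)$. If $n$ exceeds an absolute constant, then $n-m+2\le m/40$, and so
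\[Np^2\le q^{m/40}2^{0.92m}\le(p-1)^\ell\,5^{m/40}2^{0.92m}\le(p-1)^\ell\,2^{0.98m}\le\frac{(p-1)^\ell}{m^2}\binom m\ell.\]
Hence Lemma~\ref{lem:link} joins the pairs in $R_i$ by an induced linear forest $F_i\subseteq R_i$. By~(ii), no edge joins $F_1$ to $F_2$. By~(iv), the inner vertices of the paths of $F_i$ have no neighbour in $V(F)\sm R_i$. Together with~(iii), this shows that $F\cup F_1\cup F_2$ is a hole. Its length is at least $|F|\ge(1-e^{-cn})q^{n-1}$.
\end{proof}

\section{Packing}

It remains to prove Theorem~\ref{thm:alph}. The forest will come from the following result.

\begin{theorem}[Pippenger, see~\cite{AS,PS}]\label{thm:pip}
For every $u\ge2$ and $\eps>0$ there is $\delta>0$ with the following property. If a $u$-uniform hypergraph is regular of degree $D>0$ and any two vertices lie in at most $\delta D$ common edges, then it has a matching which covers at least a $(1-\eps)$-fraction of its vertices.
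\end{theorem}

If the words $x$ and $x'$ differ in every coordinate, we write $[x,x']$ for the path from $x$ to $x'$ which changes the coordinates in the order $1,\dots,n$. A \emph{face} of dimension $e$ is a set of $q^e$ words obtained by prescribing $n-e$ coordinates.

\begin{proof}[Proof of Theorem~\ref{thm:alph}]
Fix $0<\eps<1/4$ and an integer $b>16n^3\eps^{-n}$. Put $\ell=\lceil b/\eps\rceil$, and let $q$ be large. Reserve a set $\Lambda$ of $\lceil\eps q\rceil$ symbols. Let $\Sigma$ be the set of the other symbols, and let $a=|\Sigma|\ge(1-2\eps)q$.

We first find the forest. If $x^0,\dots,x^\ell\in\Sigma^n$ pairwise differ in every coordinate, call the concatenation of $[x^0,x^1],\dots,[x^{\ell-1},x^\ell]$ a \emph{straight} path. Two of its vertices which are $j$ steps apart differ in $\min\{j,n\}$ coordinates, so it is induced. It has $n\ell+1$ vertices and $\ell$ edges in each direction, and therefore meets exactly $(n-1)\ell+1$ lines in each direction.

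Consider the hypergraph on the $na^{n-1}$ lines of $\Sigma^n$ whose edges are the sets of lines met by straight paths. Permuting the symbols in each coordinate acts transitively on the straight paths, and on the lines of each direction. So a uniformly random straight path yields a uniformly random edge, and it meets any given line with probability $((n-1)\ell+1)/a^{n-1}$. In particular, the hypergraph is regular. Two distinct lines together prescribe at least $n$ pairs consisting of a coordinate and a symbol. If the path meets both lines, all these pairs occur in the words $x^0,\dots,x^\ell$, which has probability $O(a^{-n})$. Thus Theorem~\ref{thm:pip} gives
\[N\ge\frac{(1-\eps)a^{n-1}}{(n-1)\ell+1}\]
straight paths, no two of which meet a common line. Their union is an induced linear forest.

Next we trim the paths so that their ends are well spread. Independently for each path, choose $j\in\{0,\dots,b-1\}$ uniformly and keep only the part from $x^j$ to $x^{\ell-j}$. A face of dimension $e\ge2$ contains at most $2q^{e-1}$ vertices of the forest, and each of them becomes an end with probability at most $1/b$. Each path contributes at most two ends, so by the Chernoff bound the face contains more than $4q^{e-1}/b$ ends with probability $\exp(-\Omega(q))$. There are at most $(q+1)^n$ faces, so we can fix an outcome in which
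\begin{equation}\label{eq:spread}
\text{every face of dimension $e\ge2$ contains at most $4q^{e-1}/b$ ends.}
\end{equation}

Order the trimmed paths cyclically. We join the last vertex $x$ of each path to the first vertex $x'$ of the next by a \emph{connector}, which is $[x,w]$ followed by $[w,x']$ for some $w\in\Lambda^n$. The $2n-1$ inner vertices of a connector induce a path, since those before $w$ differ from those after $w$ in both coordinates $1$ and $n$.

Call a line \emph{old} if all its prescribed symbols are in $\Sigma$, and \emph{new} otherwise. New lines miss the forest. The only old lines through inner vertices of the connector are the line through $x$ in direction $1$ and the line through $x'$ in direction $n$, and each contains just one inner vertex. The forest edges at $x$ and $x'$ have directions $n$ and $1$ respectively, so these two lines contain no other vertex of the trimmed forest. In particular, different connectors use different old lines. We therefore obtain a hole as long as no new line meets two connectors.

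Choose the connectors one at a time, and for the current one pick $w\in\Lambda^n$ uniformly at random. Its inner vertices lie on at most $2n^2$ new lines. Consider one of these, specified by its direction and the position of the vertex on the connector. It takes $j\ge1$ of its prescribed symbols from $w$, and the other $n-1-j$ from $x$ or from $x'$. So it is uniformly distributed over $|\Lambda|^j$ disjoint candidate lines. If an earlier connector meets a candidate, then one of the two ends of that connector has the same $n-1-j$ symbols from $\Sigma$ in the same coordinates, and so lies in a fixed face of dimension $j+1$. By~\eqref{eq:spread} there are at most $4q^j/b$ such connectors, and each meets fewer than $2n$ candidates. Hence the probability of any conflict is at most
\[2n^2\cdot\max_{1\le j<n}\frac{8nq^j}{b|\Lambda|^j}\le\frac{16n^3}{b\eps^n}<1,\]
and a suitable $w$ exists at every step. The resulting hole has length at least
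\[Nn(\ell-2b)\ge(1-\eps)(1-2\eps)\frac{n\ell}{(n-1)\ell+1}\,a^{n-1}\ge(1-2\eps)^{n+2}\frac n{n-1}\,q^{n-1}.\]
As $\eps$ was arbitrary, the theorem follows.
\end{proof}

\section{Concluding remarks}

\begin{itemize}
\item We have not settled the cases $q=2$ and $q=3$. The assumption $q\ge4$ enters in each of Lemmas~\ref{lem:exits}, \ref{lem:layers} and~\ref{lem:link}. For $q=2$, Snevily~\cite{Snevily} conjectured that $S(2,n)\le3\cdot2^{n-3}+2$ for $n\ge5$, which would mean that the binary problem has a different answer. For $q=3$, the formulae defining $\cB$ for odd $q\ge7$ still give a scheme, but we do not know suitable layers. Is $S(3,n)=(1+o(1))3^{n-1}$?

\item For fixed $q\ge4$ and large $n$, our results place $S(q,n)/q^{n-1}$ between $1-e^{-cn}$ and $1+\frac1{n-1}$. By Theorem~\ref{thm:alph}, the upper value is approached when $q$ is much larger than $n$. We do not know how large $q$ must be, in terms of $n$, for the ratio to be at least $1+\Omega(1/n)$.
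\end{itemize}

\end{document}
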